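\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\Large\bf The Ashok-Douglas Integral}
\vskip 0.1in
\centerline{\Large\bf for Multi-Parameter Calabi-Yau's}
\vskip 0.3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the Ashok-Douglas integral exactly, over the entire moduli space, for Calabi-Yau threefolds with several complex structure moduli. We prove a Gauss-Bonnet formula for the Weil-Petersson metric which, under conditions on the degenerations at finite distance, reduces the integral to Euler characteristics. It holds for any number of moduli and any configuration of infinite-distance limits. For the mirror of the hypersurface in ${\bf WCP}^4[1,1,2,2,6]$ the integral is $-1/864$. We obtain closed expressions for four more families, with up to eleven moduli. In the largest, the curvature enhances the integral by more than twelve orders of magnitude over the volume estimate.
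\end{abstract}

The statistics of type IIB flux vacua rests on one geometric quantity, the integral of $\det(-R-\omega)$ over the moduli space \cite{AD}. This integral is known to be finite and rational \cite{LD} (see also \cite{ET}). To our knowledge it has been evaluated only for a single modulus and for locally symmetric moduli spaces \cite{AD,DD,CMP}. Misra and Nanda \cite{MN} asked whether it can be done for compact Calabi-Yau's with more than one modulus. They estimated it in two small regions for the hypersurface in ${\bf WCP}^4[1,1,2,2,6]$, and the local distribution of vacua in that model was tested numerically in \cite{CQ}. In this note we carry out the integral globally, for that model and for others with two, three and eleven moduli.

We show that the Chern numbers entering the integral are determined by the topology of the part of moduli space at finite distance. Neither the infinite-distance limits nor the conifold locus and its singular points leave a boundary term, and no explicit periods are needed. The general result is equation (\ref{main}), and the values are in (\ref{table}) and (\ref{eleven}). The idea of comparing two bundles by means of an outward-pointing section comes from the theory of Chern classes of singular varieties \cite{BS}. A related use of Gauss-Bonnet, for cone manifolds, is in \cite{McM}.

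Let $M$ be a smooth quasi-projective variety of dimension $n$. Suppose that it carries a polarized integral variation of Hodge structure of weight three, with Hodge numbers $(1,n,n,1)$, Hodge filtration $F$ and symplectic form $Q$. Put $\lambda=F^3$, and assume that differentiation identifies the tangent bundle $T$ with ${\rm Hom}(F^3,F^2/F^3)$. The induced metric is the Weil-Petersson metric, and $c_1(\lambda)=\omega/\pi$. Let $\ell$ be the Hodge line bundle of the axion-dilaton over the fundamental domain $FD$ of $SL(2,{\bf Z})$. In the continuum approximation of \cite{AD}, the index of vacua with tadpole at most $L$ is $(2\pi L)^{2n+2}/(2n+2)!$ times
\begin{equation}
{\cal I}=\frac1{\pi^{n+1}}\int_{FD\times M}\det(-R-\omega)
=\int_{FD\times M}c_{n+1}\bigl((T^*FD\oplus T^*)\otimes\lambda^{-1}\otimes\ell^{-1}\bigr).
\end{equation}
The second expression \cite{DSZ} fixes our sign convention. We collect the Chern-Weil integrals over $M$ in the polynomial
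\begin{equation}
P(\zeta)=\sum_{j=0}^n\zeta^j\int_M c_1(\lambda)^j\,c_{n-j}(T).
\end{equation}
Since $T^*FD=\ell^2$, the integrand of ${\cal I}$ is
\[
(-1)^n\bigl(c_1(\ell)-c_1(\lambda)\bigr)\sum_j\bigl(c_1(\lambda)+c_1(\ell)\bigr)^jc_{n-j}(T).
\]
Keeping the terms linear in $c_1(\ell)$ and using $\int_{FD}c_1(\ell)=1/12$ gives
\begin{equation}
\label{IP}
{\cal I}=\frac{(-1)^n}{12}\bigl(P(1)-P'(1)\bigr).
\end{equation}

To compute $P$, consider Zariski open inclusions $M\subset Y\subset X$, with $Y$ smooth and $X$ normal and projective. Let $\Lambda$ be an ample ${\bf Q}$-line bundle on $X$ that extends $\lambda$ and is a line bundle on $Y$. Write $\Omega$ for a local generator of $\Lambda$. For $p\in Y$, let $I_p$ be the space of classes invariant under the local monodromy at $p$, and let $d(p)$ be its codimension. We assume the following.
\begin{itemize}
\item[(A)] Along every holomorphic arc in $X$, with parameter $\epsilon$, that lies in $M$ for $\epsilon\ne0$, the Hodge norm $\|\Omega\|$ is bounded below and grows at most like a power of $|\ln|\epsilon||$. It tends to infinity if the arc ends outside $Y$.
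\item[(B)] At each $p\in Y$, some $\gamma\in I_p$ has a period $Q(\gamma,\Omega)$ that is nonzero at $p$. For each $k\ge1$, the locus $d\ge2k$ has codimension greater than $k$.
\item[(C)] At the general point of each divisor in $Y\setminus M$, some locally invariant period has a simple zero along the divisor.
\end{itemize}
Condition (A) says that $X$ is a compactification of Baily-Borel type and that $X\setminus Y$ lies at infinite distance. Such compactifications are constructed in general in \cite{BFMT}, but ours will be explicit. Condition (C) holds at an ordinary conifold, and can be arranged at a strong coupling locus by passing to a double cover. We will prove:

\medskip\noindent{\it Under (A)--(C), if $\Lambda^m$ is very ample and $H$ is the zero divisor of a general section, then}
\begin{equation}
\label{main}
P(-m)=\chi(Y\setminus H).
\end{equation}

\noindent This determines the polynomial $P$, and hence ${\cal I}$.

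\medskip
We first pass to a model on which the Hodge bundles extend. Let $\bar Y\to X$ be a resolution that is an isomorphism over $Y$, with $D_Y=\bar Y\setminus Y$ a simple normal crossing divisor. Take the level-three cover of $M$ and compactify it to a smooth projective variety $B$ with a map $\pi:B\to\bar Y$. We choose $B$ so that $D=\pi^{-1}(\bar Y\setminus M)$ has simple normal crossings. The local monodromies $e^{N_i}$ about the components $D_i=\{q_i=0\}$ are unipotent. Put $D_\infty=\pi^{-1}(D_Y)$.

The Hodge bundles have canonical extensions to $B$, and a holomorphic section extends exactly when its norm grows at most logarithmically \cite{Schmid,CKS}. By (A), the extension of $F^3$ is the pull-back of $\Lambda$. Let $E$ be the extension of $T={\rm Hom}(F^3,F^2/F^3)$. The Gauss-Manin connection gives a map
\[
\kappa:T_B(-\log D)\to E,
\]
which sends $q_i\partial_i$ to $\pm N_i/2\pi i$ on $D_i$. Polynomials in the Chern forms of Hodge bundles integrate to the Chern numbers of the canonical extensions (\cite{LD}, Theorem 4.1). Therefore
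\begin{equation}
\label{CW}
(\deg\pi)\,P(\zeta)=\int_Bc_n(E\otimes\Lambda^\zeta).
\end{equation}
We do not know $E$ explicitly, but three of its properties will suffice.

\medskip\noindent(i) {\it If $h$ is a holomorphic function on an open subset of $X$, then $dh$ extends to a holomorphic section of $E^*$ over the preimage of that subset.}
\medskip

We check this first at the general point of a prime divisor $S\subset X\setminus M$, with local equation $q=0$. If $S$ lies outside $Y$, replace $q$ by a root, so that the monodromy $e^N$ is unipotent. If $S$ meets $Y$, then $d\le1$ by (B), so the monodromy is already trivial or a transvection.

Let $W$ be the weight filtration of $N$, centered at three, and let $k$ be minimal with $F^3\subset W_{3+k}$. On a component of $D$ mapping onto $S$, the piece ${\rm gr}^W_{3+k}$ is a polarized variation whose top Hodge bundle is the pull-back of $\Lambda$. The top power of its curvature form has positive integral, because $\Lambda$ is ample. So at the general point of $S$, $\Omega$ and its $n-1$ derivatives along $S$ are linearly independent in ${\rm gr}^W_{3+k}$.

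If $S$ lies outside $Y$, then $k\ge1$ by (A) and Schmid's norm estimate. As $\ker N\subset W_3$, the vector $N\Omega$ is nonzero. It lies in $W_{1+k}$, so it is independent of the preceding $n$ vectors. Hence $\kappa$ is an isomorphism here, and $dh$ is a section of $E^*$.

If $S$ meets $Y$, then ${\rm gr}^W_4$ is zero or of type $(2,2)$, so $F^3\subset W_3=\ker N$. Thus $\partial_q\Omega$ is a holomorphic section of the canonical extension. The class in (C) pairs nontrivially with $\partial_q\Omega$, and pairs to zero with $\Omega$ and its tangential derivatives. So $E$ is the pull-back of $TY$ here, and again $dh$ is a section of $E^*$.

The remaining points are handled by positivity. Let $\theta_v$ be the Higgs field in the direction $v$. The curvature of $F^2/F^3$, evaluated on a vector $e$, is \cite{Str}
\[
\|\theta_ve\|^2-\|\theta_v^*e\|^2\ \ge\ -\|v\|^2\|e\|^2,
\]
while the curvature of $\lambda$ is $\|v\|^2$. So $(F^2/F^3)\otimes\lambda=T\otimes\lambda^2$ is Griffiths semipositive. It follows that
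\[
\ln\bigl(\|dh\|^2/\|\Omega\|^4\bigr)
\]
is plurisubharmonic on $M$. Near the general point of each divisor it is at most $O(\ln|\ln|q||)$, and so it is bounded above there. The points left over have codimension at least two in the normal space $X$, and plurisubharmonic functions extend across such sets \cite{GR}. Hence $\|dh\|\le C\|\Omega\|^2$ locally on $X$. With (A), this proves (i).

We now turn to the deeper singular points of the conifold locus. For $b\in B$ lying over $p\in Y$, (i) provides a linear map $\rho_b:T_p^*Y\to E_b^*$, which is invertible if $p\in M$. Let $Z_p$ be the union of the kernels of $\rho_b$ for all $b$ over $p$. Since $\pi$ is proper, the cones $Z_p$ form a closed analytic subset $Z\subset T^*Y$.

\medskip\noindent(ii) {\it One has $\dim Z_p\le d(p)/2$. Consequently the complement of the zero section in $Z$ has dimension less than $n$.}
\medskip

The space $I_p$ is the lowest stalk cohomology of the intersection complex. It therefore carries a mixed Hodge structure of weights at most three, and its inclusion in the limiting mixed Hodge structure at any $b$ over $p$ is a morphism \cite{Saito}. By strictness, $F^j_b\cap I_p=F^jI_p$ is independent of $b$.

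Periods of classes in $I_p$ are holomorphic near $p$. Choose $\gamma_0\in I_p$ with nonzero period, and for $\gamma\in F^1I_p$ put
\[
h_\gamma=Q(\gamma,\Omega)/Q(\gamma_0,\Omega).
\]
Then $h_\gamma(p)=0$, and $\rho_b(dh_\gamma)$ is a nonzero multiple of the functional $Q(\gamma,\cdot)$ on $F_b^2/F_b^3$. Since $F_b^2$ is Lagrangian, this functional vanishes only if $\gamma\in F^2I_p$. Letting $\gamma$ run over a complement of $F^2I_p$ in $F^1I_p$, we obtain a linear subspace of $T_p^*Y$ that meets the cone $Z_p$ only at the origin. Thus
\[
\dim Z_p\ \le\ n-\dim{\rm gr}_F^1I_p\ =\ \dim{\rm gr}_F^2V,\qquad V=I_p^\perp,
\]
where the equality is duality under $Q$.

The space $V$ has dimension $d(p)$. Its subspace $V\cap I_p$ has weights at most three, so each of its Hodge types $(2,j)$ has $j\le1$ and is accompanied by a conjugate type $(j,2)$. On $V/(V\cap I_p)$ the form $Q$ is nondegenerate and pairs ${\rm gr}_F^2$ with ${\rm gr}_F^1$. In both pieces ${\rm gr}_F^2$ accounts for at most half the dimension, which proves the bound. Finally, the points with $\dim Z_p=k\ge1$ have $d\ge2k$, so by (B) they form a set of dimension less than $n-k$. This proves (ii).

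At infinite distance we need only the following.

\medskip\noindent(iii) {\it Near $D_\infty$ there is a smooth section $\eta'$ of $E^*$ such that the residue of $\kappa^*\eta'$ along each component of $D_\infty$ has positive real part everywhere.}
\medskip

Fix $b\in D_\infty$ and consider the vectors $\kappa(q_i\partial_i)\in E_b$ for the components of $D_\infty$ through $b$. Suppose that their convex hull contains zero. Then some $N=\sum_{i\in J}c_iN_i$, with $J$ nonempty and all $c_i>0$, preserves the line $F_b^3$. Being nilpotent, it annihilates this line.

Near $b$ the extended Hodge filtration has the form $e^\Gamma F_b$, with $\Gamma$ holomorphic and commuting with $N_i$ on $D_i$ \cite{CK}. So $NF^3=0$, and hence $F^3\subset W_3(N)$, at nearby general points of $\bigcap_{i\in J}D_i$. The filtration $W(N)$ does not depend on the $c_i$ \cite{CK}. By Schmid's estimate, $\|\Omega\|$ then stays bounded on an arc with $q_i=\epsilon$ for $i\in J$. This contradicts (A).

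Some element of $E_b^*$ therefore has positive real part on all the vectors $\kappa(q_i\partial_i)$. The condition is open and convex, so a partition of unity produces $\eta'$.

\medskip
We can now prove (\ref{main}). Let $\sigma$ be the section of $\Lambda^m$ defining $H$. By Bertini's theorem, its zero divisors on $\bar Y$ and $B$ are smooth and transverse to all strata of $D_Y$ and $D$. Let $\nabla$ be the connection of a Fubini-Study metric on $\Lambda^m$. Locally, $\nabla\sigma$ is a combination, with smooth coefficients, of differentials of holomorphic functions on $X$. By (i) it is a smooth section of $E^*\otimes\Lambda^m$ on all of $B$, and as a form it has no residues.

Choose a smooth section $\eta$ of $\Omega^1_{\bar Y}(\log D_Y)$ with residue one along each component of $D_Y$. Its pull-back has positive integer residues along the components of $D_\infty$. For $0\le\vartheta\le1$, consider
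\begin{equation}
\label{homotopy}
\sigma\bigl((1-\vartheta)\pi^*\eta+\vartheta\,\kappa^*\eta'\bigr)+\nabla\sigma
\end{equation}
as a section of $\Omega_B^1(\log D)\otimes\Lambda^m$. It has no zero on $D_\infty$. Indeed, where $\sigma\ne0$ it has a nonzero residue, and where $\sigma=0$ it equals $d\sigma$, which is nonzero by transversality. By compactness, (\ref{homotopy}) has no zero on some neighborhood $U$ of $D_\infty$, for any $\vartheta$.

From now on let $\vartheta$ be a cut-off function supported in $U$ and equal to one near $D_\infty$. Take the section $\sigma\eta+\nabla\sigma$ of $\Omega^1_{\bar Y}(\log D_Y)\otimes\Lambda^m$, and perturb it slightly and generically over a compact subset of $Y$ containing the image of the support of $1-\vartheta$. Call the result $\alpha$. Its zeros are nondegenerate and lie in $M$. By (ii), the nonzero part of $Z\otimes\Lambda^m$ has real codimension greater than $2n$, so $\alpha$ misses it over the image of that support. Then
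\[
\beta=(1-\vartheta)\,\rho(\pi^*\alpha)+\vartheta\,(\sigma\eta'+\nabla\sigma)
\]
is a smooth section of $E^*\otimes\Lambda^m$ on $B$.

On the support of $\vartheta$, both $\kappa^*\beta$ and $\pi^*\alpha$ are close to forms of type (\ref{homotopy}), so neither vanishes. Elsewhere $\beta$ vanishes exactly over the zeros of $\alpha$. There $\pi$ is a covering and $\rho$ is a complex linear isomorphism, so the indices agree. Counting zeros,
\[
\int_Bc_n(E^*\otimes\Lambda^m)=\deg\pi\int_{\bar Y}c_n\bigl(\Omega^1_{\bar Y}(\log D_Y)\otimes\Lambda^m\bigr).
\]
The last integrand equals $c_n(\Omega^1_{\bar Y}(\log(D_Y+H)))$, whose integral is $(-1)^n\chi(Y\setminus H)$. By (\ref{CW}), the left side is $(-1)^n(\deg\pi)P(-m)$. This completes the proof of (\ref{main}).

\medskip
We now apply this to five mirror families. Put $u=x_1x_2$, $v=x_1x_2x_3$ and
\[
b_k(a_1,a_2)=(a_1x_1^k+a_2x_2^k)(a_2x_1^k+a_1x_2^k).
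\]
The ambient weights and the defining polynomials $\Phi$ are
\[
\begin{array}{lll}
{\rm I}&[1,1,2,2,6]&x^2+y^6+z^6+t_2(yzu)^2+b_6(e^3,a),\\[2pt]
{\rm II}&[1,1,2,2,2]&x^4+y^4+z^4+t_1xyzu+b_4(e^2,a),\\[2pt]
{\rm III}&[1,1,1,6,9]&y^2+x^3+t_4xv^4+t_6v^6+e^6(x_1^{18}+x_2^{18}+x_3^{18}),\\[2pt]
{\rm IV}&[1,1,2,8,12]&y^2+x^3+t_4xv^4+t_6v^6+e^6\bigl(x_3^{12}+b_{12}(1,a/e^6)\bigr),\\[2pt]
{\rm V}&[1,1,12,28,42]&y^2+x^3+z^7+\sum t_wx^iz^ju^w+e^{42}(x_1^{84}+x_2^{84}).
\end{array}
\]
In V the sum is over $0\le i\le1$, $0\le j\le5$ with $(i,j)\ne(1,5)$, and $w=42-14i-6j$ runs through
\[
{\cal W}=\{4,10,12,16,18,22,24,28,30,36,42\}.
\]
In each case we take the part of $H^3$ invariant under the group $G$ of diagonal symmetries that preserve $\Omega$. Model I is that of \cite{MN,Cand}. At $e=1$ its usual parameters are given by $a+1/a=-2\phi$ and $t_2a^{-1/3}=-36\psi^2$.

Give $e$ weight one and $t_w$ weight $w$. In I, II and IV give $a$ the weight $w_0=3,2,6$ respectively. Let $X$ be the weighted projective space of the parameters. Let $Y$ be the chart $e=1$, with $a=0$ removed when $a$ is present, and let $M\subset Y$ be the quasi-smooth locus.

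Over $M$, the invariant part of $H^{2,1}$ is the invariant part of the Jacobian ring in the degree of $\Phi$ \cite{Steen}. The Jacobian relations eliminate the pure powers of the $x_i$, and reduce the other invariant monomials by induction on the power of $u$ or $v$. What remains are the coefficients of the $t_w$, together with the middle monomial of $b_k$ when $a$ is present. They are a basis, since at the Fermat point the dimension is $n=2,2,2,3,11$ respectively. Modulo the coefficients of the $t_w$, $\partial_a\Phi$ is $(a^2-1)/a$ times that middle monomial, and $a^2\ne1$ on $M$. So $T\cong{\rm Hom}(F^3,F^2/F^3)$, as required.

In the chart $u\ne0$ or $v\ne0$, one passes to invariant coordinates $s_i\in{\bf C}^*$. The equation becomes $f+g(s)=0$, where $f$ consists of the terms written before $b_k$ or $e$, with $u$ or $v$ set to one, and
\[
\begin{array}{ll}
{\rm I,\ II}:\ g=(e^{w_0}s+a)(a+e^{w_0}/s),\quad&{\rm III}:\ g=e^6\bigl(s_1+s_2+1/(s_1s_2)\bigr),\\[2pt]
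{\rm IV}:\ g=e^6(s_1+1/s_1)+a(s_2+1/s_2),\quad&{\rm V}:\ g=e^{42}(s+1/s).
\end{array}
\]
In IV, at $e=1$, one first finds $g=s'+(s+a)(a+1/s)/s'$. The birational substitution $s'=(s+a)s_2$, $s_1=ss_2$ preserves $\Omega$ and gives the form shown. In all five cases the weighted degree of $f$ exceeds the sum of the weights of its variables by one. So the residue form $\Omega$ has weight $-1$ under rescaling of the parameters, and $\Lambda={\cal O}_X(1)$.

Consider condition (A). We claim that the limiting hypersurface along any arc is log canonical. In IV, the symmetry $e^6\leftrightarrow a$ of $g$ lets us assume that $a/e^6$ is bounded on the arc.

Over $Y$, the critical points of $g$ are nondegenerate. The germs of $f$ have log canonical threshold at least $3/4$, by semicontinuity from $t=0$. Thresholds add, up to the maximum value one, for sums in separate variables. This proves the claim in the chart. The only singular points outside the chart occur in IV at $a=\pm1$, and there the Hessian has rank at least two, which also suffices.

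Outside $Y$, $\Phi$ is the pull-back, by the monomial $u$ or $v$, of the equation of a K3 surface or a cubic curve. The cubic is smooth or nodal, since $t\ne0$. In I and II the surface has at worst nodes or a cusp, $T_{2,6,6}$ or $T_{4,4,4}$. In IV it has at worst $A_2$ points. In V it is a Weierstrass model over the $z$-line. Such a model is log canonical unless its two coefficients vanish to orders at least $(5,7)$ somewhere, which forces $t=0$. So these varieties, and the affine cones over them, are log canonical. The push-forward of Lebesgue measure by $u$ or $v$ has a density with only logarithmic growth. Hence $|\Phi|^{-2c}$ is locally integrable for all $c<1$, which proves the claim.

By inversion of adjunction \cite{Kaw}, $\Omega\wedge d\epsilon/\epsilon$ has at most logarithmic poles on a resolution of the family over the arc. Thus $\|\Omega\|^2=O(|\ln|\epsilon||^3)$. Fatou's lemma gives the lower bound. Outside $Y$, the limiting chart has a ${\bf C}^*$ factor on which $\Omega$ restricts to $ds/s$, so Fatou's lemma also gives $\|\Omega\|\to\infty$. This proves (A).

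Log canonical singularities are Du Bois \cite{KK}. So the cohomology of a fiber over $Y$, which maps into $I_p$, surjects onto ${\rm gr}_F^0$ of the limit. This gives the first half of (B). For the second half, $d(p)$ is at most the dimension $\mu(p)$ of the invariant vanishing cohomology. We compute $\mu$ from $f+g$, whose behavior at infinity is nondegenerate throughout $Y$. Its singular points are the pairs of critical points of $f$ and $g$ with opposite critical values.

In I and II, the invariant Jacobian algebra of $f$ has dimension three, and the two critical values $(1\pm a)^2$ of $g$ are distinct. So $d\le3$. The discriminant consists of the conifold divisors and the divisors $a=\pm1$, and we will see below that $d\le1$ at their general points. This gives (B).

In III, $f$ has total Milnor number two and $g$ has three distinct critical values. So $\mu\le2$, with equality only at isolated points.

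In IV, the critical values $\pm2\pm2a$ of $g$ are distinct unless $a=\pm1$, when two of them vanish. So $\mu\ge2$ requires two independent equations. Also $\mu\le4$, with equality only at $t=0$, $a=\pm1$, which has codimension three.

In V, $\mu\le12$ is the total Milnor number of $f$ at the levels $\pm2$. Adding the monomial $xz^5$ gives a twelve-parameter family that is versal at all critical points simultaneously, and contains $Y$ as a hyperplane. The singularities are deformations of $E_{12}$, so they have modality at most one. The non-simple ones have Milnor number at least eight, so their number $\iota$ is at most one. A $\mu$-constant stratum has dimension equal to the modality \cite{AGV}. Hence the locus with a given $\mu$ has codimension at least $\mu-\iota$ in the versal family, and at least $\mu-\iota-1$ in $Y$. This exceeds $\mu/2$ whenever $\mu\ge3$. For $\mu=2$, the constant and linear terms of $f$ impose two independent conditions. So (B) holds in this case too.

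It remains to check (C). At the general point of a conifold divisor there is one orbit of nodes, so $d\le1$. The vanishing period is a unit times the critical value of $f+g$. This has a simple zero, as one sees by varying $t_2$ in I, $t_1$ in II, and the constant term of $f$ in the other models.

At the general point of $a=\pm1$, the local equation of the projective model is
\[
f_0(x,y,z)+\xi^2+\delta=0,\qquad\delta\propto(1\mp a)^2 .
\]
Here $f_0$ is a cusp in I and II, and a simple elliptic singularity in IV, with $z=x_3$. The Milnor fiber of $f_0$ contains a monodromy-invariant torus whose period has a nonzero limit. The suspension of this torus has period proportional to $\delta^{1/2}$. That period is single-valued in $a$ and has a simple zero, which gives (C).

In I and II, the invariant vanishing cohomology of the cusp is the unipotent Jordan block of size two containing this torus. Suspension multiplies the monodromy by $-1$. The monodromy in $a$ is the square of that in $\delta$, so it has $d\le1$, as was used above.

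The Euler characteristics are now elementary. The divisor $H$ is cut out by a general polynomial of weighted degree at most $m$, where we take $m$ divisible by all the weights. Decompose $Y$ into coordinate tori. On a torus whose coordinates have weights $w$, the complement of $H$ has Euler characteristic $\prod(-m/w)$ \cite{Kou}. Summing over the tori and using (\ref{main}),
\begin{equation}
\label{PY}
P_Y(\zeta)=\frac{\zeta}{w_0}\prod_{t_w}\Bigl(1+\frac\zeta w\Bigr),
\end{equation}
where the factor $\zeta/w_0$ is omitted in III and V.

The moduli space is obtained from $Y$ by identifying equations related by rescalings of the coordinates, so we must divide $P_Y$ by the degree of this map. With $A=a^2/(1+a^2)^2$, invariant coordinates for I--IV are
\[
\Bigl(A,\frac{t_2^3}{1+a^2}\Bigr),\quad
\Bigl(A,\frac{t_1^4}{1+a^2}\Bigr),\quad
\Bigl(\frac{t_4^3}{t_6^2},t_6^3\Bigr),\quad
\Bigl(A,\frac{t_6^2}{1+a^2},\frac{t_4^3}{t_6^2}\Bigr).
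\]
The degrees are $12$, $16$, $9$ and $24$. In V one divides by $t_w\to e^{2\pi iw/84}t_w$, which has order $42$. Equations (\ref{IP}) and (\ref{PY}) then give
\begin{equation}
\label{table}
\begin{array}{l|c|c|c}
&n&P(\zeta)&{\cal I}\\ \hline
{\bf WCP}^4[1,1,2,2,6]&2&\zeta(\zeta+2)/72&-1/864\\
{\bf WCP}^4[1,1,2,2,2]&2&\zeta(\zeta+1)/32&-1/384\\
{\bf WCP}^4[1,1,1,6,9]&2&(\zeta+4)(\zeta+6)/216&23/2592\\
{\bf WCP}^4[1,1,2,8,12]&3&\zeta(\zeta+4)(\zeta+6)/3456&1/3456
\end{array}
\end{equation}
and, for the eleven moduli of the mirror of ${\bf WCP}^4[1,1,12,28,42]$,
\begin{equation}
\label{eleven}
{\cal I}=-\frac1{504}\Bigl(1-\sum_{w\in{\cal W}}\frac1{w+1}\Bigr)\prod_{w\in{\cal W}}\Bigl(1+\frac1w\Bigr)\approx-1.30\times10^{-3}.
\end{equation}
For the mirror quintic, $Y$ is the $\psi$-plane and $P=(1+\zeta)/5$. This reproduces the known value $|{\cal I}|=1/60$ \cite{AD,DD}.

These values show how much the curvature matters. For two moduli, (\ref{IP}) reads
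\[
12\,{\cal I}=\int c_2(T)-\int c_1(\lambda)^2 .
\]
In the model of \cite{MN} the first term is exactly zero. The curvature that diverges at the conifold locus thus cancels against the rest of the moduli space, and the total index is set by the volume alone. The opposite happens in model V. Dropping $R$ there would give $|{\cal I}|=1/(42\prod_{\cal W}w)\approx2.6\times10^{-16}$, smaller than (\ref{eleven}) by a factor of about $5\times10^{12}$. In model III, the usual $(\psi,\phi)$ moduli space is a double cover of ours, and the integral over it is $23/1296$. The estimate used in \cite{DDF} is $1/1296$.

We have evaluated the integral itself. Its relation to the count of quantized fluxes is proved in \cite{DSZ} for compact regions, and we make no claim about that count on the whole moduli space. Condition (B) is also a restriction, and it may fail for more severe singularities. The set $Z$ could then have components of dimension $n$, which would add correction terms to (\ref{main}). Determining these terms is a natural next step toward families with hundreds of moduli.

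\end{document}
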